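# The norm-preserving extension property in the tetrablock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agler, Lykova and Young determined the algebraic subsets of the symmetrized bidisc that have the norm-preserving extension property. We solve the same problem in the tetrablock, a domain in $\mathbb C^3$ that contains the symmetrized bidisc as a retract, and we weaken algebraicity to relative polynomial convexity. Such a set has the property if and only if it is a retract or a union of one of three explicit kinds. One of these, the union of the royal variety with a copy of the symmetrized bidisc, is singular along a curve. All the sets found also have the property for matrix-valued functions.

## 1. Introduction

By Cartan's theorem, holomorphic functions on an analytic subset of a domain of holomorphy extend to the whole domain. This paper concerns the sets for which the extension can be made without enlarging the function.

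**Definition 1.1.** A subset $V$ of a domain $U$ has the *norm-preserving extension property* if every bounded holomorphic function on $V$ has a holomorphic extension to $U$ with the same supremum norm. A function is holomorphic on $V$ if it is locally the restriction of a holomorphic function.

Every holomorphic retract has the property. A set that has it without being a retract is called *anomalous*. We say that $V$ is *relatively polynomially convex* if the polynomial hull of $\overline V$ meets $U$ exactly in $V$. Agler and McCarthy [AM] proved that no such subset of the bidisc is anomalous. The symmetrized bidisc $G=\{(z+w,zw):z,w\in\mathbb D\}$ behaves differently.

**Theorem 1.2** (Agler, Lykova and Young [ALY]). *An algebraic subset of $G$ has the norm-preserving extension property if and only if it is a retract, or the union of $\{(2z,z^2):z\in\mathbb D\}$ with a flat geodesic.*

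They deduced that anomalous sets also exist in the *tetrablock*
$$E=\{(a_{11},a_{22},\det A): A\in\mathbb C^{2\times2},\ \|A\|<1\}.$$
We find all the relatively polynomially convex ones. Put
$$\mathcal R=\{x\in E:x_3=x_1x_2\},\quad \mathcal F_0=\{x\in E:x_1=x_2=0\},\quad \mathcal G_0=\{x\in E:x_1=x_2\}.$$
The *royal variety* $\mathcal R$ is a bidisc, $\mathcal F_0$ is a disc, and $(s,p)\mapsto(s/2,s/2,p)$ identifies $G$ with $\mathcal G_0$. The projective automorphisms of $E$ described in Section 3 will be called *motions*. The images of $\mathcal F_0$ and $\mathcal G_0$ under motions are the *flat geodesics* and the *slices* respectively.

**Theorem 1.3.** *A nonempty relatively polynomially convex set $V\subseteq E$ has the norm-preserving extension property if and only if it is one of the following.*

1. *A point, a complex geodesic, or $E$.*
2. *A slice.*
3. *Up to a motion, the intersection of $E$ with one of the quadrics*
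$$x_3-x_1x_2=c(1+x_3)^2\quad(0\le c<\tfrac14),\qquad x_3-x_1x_2=(1-x_1-x_2+x_3)^2 .$$
4. *$S\cup\mathcal F$, where $S\subset\mathcal R$ is a complex geodesic and $\mathcal F$ is a flat geodesic meeting $S$.*
5. *$\mathcal R\cup\mathcal F$, where $\mathcal F$ is a flat geodesic.*
6. *$\mathcal R\cup\mathcal G$, where $\mathcal G$ is a slice.*

*The sets in (1)–(3) are retracts and those in (4)–(6) are not. All of them admit norm-preserving extension of matrix-valued functions.*

Algebraic subsets of $E$ are relatively polynomially convex. Since $\mathcal G_0$ is a retract of $E$, the case $V\subseteq\mathcal G_0$ contains Theorem 1.2. The sufficiency half of that theorem is used in our proof, but the necessity half is not. We have not been able to dispense with relative polynomial convexity, which is also the hypothesis in [AM] and [KM1].

The closest earlier work in dimension three is the following. Maciaszek [Ma] showed that extension sets in the symmetric $2\times2$ matrix ball, which doubly covers $E$, are retracts. Kosiński and McCarthy [KM2] found that the tridisc has, up to automorphisms, exactly one anomalous algebraic set. Ghosh and Zwonek [GZ] proved that a two-dimensional retract of $E$ is $\mathcal R$, a slice, or the image of a retract of the double cover that misses the branch locus. The version cited leaves open whether the last kind occurs. Lemma 4.1 below shows that it does.

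## 2. An overview

Sufficiency is proved in Sections 4 and 6. For the sets in (6) we glue a realization formula on $\mathcal R$ to one on $\mathcal G$.

Necessity is proved by cutting $V$ with flat geodesics, slices and the bidiscs in (3). Section 5 shows that an extremal problem posed in one of these sets sees only the part of $V$ lying there. This adapts the method of balanced discs from [AM] and [ALY]. Section 7 shows, by a reflection argument, that the curves in which $V$ meets a slice are geodesics.

Section 8 treats the case in which $V$ is a smooth curve. As in [ALY], flat geodesics show that $V$ is planar, and we then study its Ahlfors functions. Finite connectivity is not available, so we use a symmetry of these functions in place of a winding number. Section 9 treats surfaces and assembles the proof.

## 3. Extremal problems in the tetrablock

### 3.1. A projective model

Identify $x\in\mathbb C^3$ with $[1:x_1:x_2:x_3]$. For $Z=(x_0,x_1,x_2,x_3)$ put
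$$Z\cdot Z=x_0x_3-x_1x_2,\qquad Z^*=(\bar x_3,\bar x_2,\bar x_1,\bar x_0),$$
and polarize to get a symmetric bilinear form. A vector or projective subspace is *real* if it is invariant under $*$. The real vectors form a space $M$ of signature $(2,2)$.

By [AWY], $E$ is defined by $|x_3|<1$ and
$$|x_1|^2+|x_2|^2+2|x_3-x_1x_2|<1+|x_3|^2 .$$
This inequality reads $|Z\cdot Z|<Z\cdot Z^*$. It says that the real and imaginary parts of $Z$ span a positive definite plane $P_Z\subset M$. Its solutions in projective space form two components, $E$ and $E^*$.

A *motion* is an automorphism of $E$ induced by an isometry of $M$. Motions are holomorphic near $\overline E$, which is polynomially convex [AWY], so they preserve relative polynomial convexity. By Witt's theorem they act transitively on $\mathcal R$, on the real lines meeting $E$, and on the real planes meeting $E$. Thus flat geodesics and slices are the sections of $E$ by real lines and real planes. Each $a\in E$ lies on exactly one flat geodesic $\mathcal F_a$, cut out by the line through $a$ and $a^*$, and $\mathcal F_a$ meets $\mathcal R$ once.

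For $\omega\in\mathbb T$ the functions
$$\Psi_\omega(x)=\frac{x_1-\omega x_3}{1-\omega x_2},\qquad \Upsilon_\omega(x)=\frac{x_2-\omega x_3}{1-\omega x_1}$$
map $E$ into $\mathbb D$. They are the projections from the real lines in the two rulings of the quadric $Z\cdot Z=0$. Hence motions permute them, modulo $\operatorname{Aut}\mathbb D$.

We may also identify $M$ with the real $2\times2$ matrices, the form being the determinant, and write $Z=\begin{bmatrix}\lambda&\lambda\mu-u\\1&\mu\end{bmatrix}$. In such a *half-plane chart* $*$ is coordinatewise conjugation,
$$E=\{\operatorname{Im}\lambda>0,\ \operatorname{Im}\lambda\,\operatorname{Im}\mu>(\operatorname{Im}\sqrt u)^2\},\qquad\mathcal R=\{u=0\}.$$
After Cayley transforms, $\mu$ is one of the $\Upsilon_\omega$, and the $\Psi_\omega$ become
$$\Psi^\varepsilon=\lambda-\frac{\varepsilon u}{1+\varepsilon\mu},\qquad\varepsilon\in\mathbb R\cup\{\infty\}.\tag{3.1}$$
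The chart can be chosen so that a given $\Psi_\omega$ is $\lambda$ and a given slice is $\{\mu=\lambda\}$.

### 3.2. Datums and extremal functions

Following [ALY], a *datum* $\delta$ in an analytic set $V$ is either a pair $(a,b)$ of distinct points of $V$, or a pair $(a,v)$ with $v$ a nonzero vector in the Zariski tangent space $T_aV$. Its *end point* is $b$ in the first case and $a$ in the second.

For holomorphic $f$ with $f(a)=0$, put $\delta(f)=f(b)$ or $\delta(f)=df_a(v)$ respectively. Let $|\delta|$ be the supremum of $|\delta(f)|$ over such $f:E\to\mathbb D$. A *normalized extremal* is an $f:E\to\mathbb D$ with $f(a)=0$ and $\delta(f)=|\delta|$. An *extremal* is such a function followed by an automorphism of $\mathbb D$.

A datum in $\mathbb D^2$ is *balanced* if its two coordinates have equal hyperbolic size. It then lies in a *balanced disc*, the graph of an automorphism of $\mathbb D$. Define $\pi:\mathbb D^2\to\mathcal G_0$ by $\pi(z,w)=(\frac{z+w}2,\frac{z+w}2,zw)$.

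We use the following known facts.

**(F1)** The domain $E$ is complete for the Carathéodory metric, and every tangent vector is tangent to a complex geodesic ([EKZ], with [JP, Proposition 11.1.7]). Every component of the intersection of $E$ with a complex line is simply connected [Z].

**(F2)** Every tangent datum at $0$ has an extremal $\Psi_\omega$ or $\Upsilon_\omega$ [Y, Theorem 2.1].

**(F3)** On $\mathcal G_0$ we have $\Psi_\omega=\Upsilon_\omega$, and these functions solve all Carathéodory problems in $\mathcal G_0$ [AY1]. Each datum in $\mathcal G_0$ lies in a unique geodesic of $\mathcal G_0$. Geodesics missing $\mathcal R$ are images of balanced discs under $\pi$. The geodesic through $0$ with tangent $(1,1,c)$ has equation
$$x_3=cx_1+\frac{(1+|c|)^2x_1^2}{1-\bar cx_1}.\tag{3.2}$$
See [PZ] and [ALY, Chapters 4, 6 and 7]. Equation (3.2) describes the geodesics $k_r$ of [ALY] after a rotation.

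**Lemma 3.1.** *Let $\delta_t$, for $t$ in a disc, be a real-analytic family of tangent datums, each having an extremal $\Psi_\omega$ or $\Upsilon_\omega$. On a smaller disc, possibly after interchanging $x_1$ and $x_2$, there is a real-analytic function $\omega(t)$ such that $\Psi_{\omega(t)}$ is extremal for $\delta_t$.*

*Proof.* The squared hyperbolic length $\rho(t,\theta)$ of the image of $\delta_t$ under $\Psi_{e^{i\theta}}$ is real-analytic. If $\rho(t,\cdot)$ is constant, then $\theta=0$ maximizes it. Otherwise each maximizer is a simple zero of some $\partial_\theta^k\rho(t,\cdot)$ with $k\ge1$. The same holds for $\Upsilon$. By the implicit function theorem, countably many real-analytic functions, defined near closed discs, therefore supply an extremal for every $t$. Each does so on a closed set, and Baire's theorem applies. ∎

## 4. Some retracts of $E$

Slices are retracts, since $x\mapsto(\frac{x_1+x_2}2,\frac{x_1+x_2}2,x_3)$ retracts $E$ onto $\mathcal G_0$. We now consider the quadrics.

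Let $M'=M\oplus\mathbb Re$, where $e\perp M$ and $e\cdot e=-1$. Let $L$ be the set of null points $[Z+we]$ with $[Z]\in E$. It is one of the two components of the set of null points whose real and imaginary parts span a positive plane. The matrix $\begin{bmatrix}x_1&iw\\iw&x_2\end{bmatrix}$ identifies $L$ with the symmetric strict contractions. The map $\Lambda[Z+we]=[Z]$ is a double cover of $E$ branched over $\mathcal R$.

For $y\in M$ with $y\cdot y<1$, put
$$Q_y=\{[Z]\in E:Z\cdot Z=(Z\cdot y)^2\}.$$
Then $\Lambda$ maps the bidisc $L\cap(y+e)^\perp$ biholomorphically onto $Q_y$. We have $Q_0=\mathcal R$. For $y\ne0$, the set $Q_y$ misses $\mathcal R$ exactly when $y^\perp$ contains no positive plane, that is, when $y\cdot y\ge0$.

Call $Q_y$ *regular* if $y=0$ or $y\cdot y>0$, and *exceptional* if $y$ is a nonzero null vector. Taking $y=h(1,0,0,1)$ and $y=(2,2,2,2)$ shows that these are the sets in Theorem 1.3(3).

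**Lemma 4.1.** *Regular and exceptional bidiscs are retracts of $E$. If $Q$ is regular, there is a rational map $(\theta_{ij})$ from $E$ to the symmetric strict contractions, with denominators that do not vanish on $E$, such that $Q=\{\theta_{12}=0\}$ and $(\theta_{11},\theta_{22})$ maps $Q$ biholomorphically onto $\mathbb D^2$.*

*Proof.* In a suitable half-plane chart an exceptional bidisc is $\{u=c\}$ with $c>0$. The map $(\lambda,\mu,u)\mapsto(\lambda,\mu,c)$ is a retraction onto it.

For a regular $Q_y$, write $y=hy_0$ with $y_0\cdot y_0=1$ and $0\le h<1$. Since $Z\cdot y_0\ne0$ on $E$, we may normalize $Z=y_0+Y$ with $Y\perp y_0$. Define
$$\Theta(Z)=Y+ty_0+we,\qquad t+w=1+h,\quad t-w=-\frac{Y\cdot Y}{1+h}.$$
Then
$$\Theta\cdot\Theta=0,\qquad\Theta\cdot\Theta^*=2(\operatorname{Im}Y)\cdot(\operatorname{Im}Y)>0,\qquad 2(w-ht)=Z\cdot Z-(Z\cdot y)^2 .$$
The inequality holds because $\operatorname{Im}Y$ is a nonzero vector of $P_Z$.

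On $Q_y$ we have $t=1$ and $w=h$, so there $\Theta$ inverts $\Lambda$. By connectedness $\Theta(E)\subseteq L$, and the last identity gives $\Theta^{-1}((y+e)^\perp)=Q_y$. Compose $\Theta$ with an isometry of $M'$ that preserves $L$ and carries $(y+e)^\perp$ to $e^\perp$. This gives $(\theta_{ij})$, and $(\theta_{11},\theta_{22})$ gives a retraction. ∎

Fix $a\in E\setminus\mathcal R$ and a point $[f_1+if_2]\in L$ over it, with $f_1,f_2$ orthonormal. Identify $\{f_1,f_2\}^\perp\subset M'$, with the sign of the form reversed, with Euclidean $\mathbb R^3$. Extend its inner product $\langle\cdot,\cdot\rangle$ bilinearly. The standard map
$$z\mapsto[(1+\langle z,z\rangle)f_1+i(1-\langle z,z\rangle)f_2+2z]$$
identifies the Lie ball in $\mathbb C^3$ with $L$. We call it the *linear chart at $a$*. For a real unit vector $n$, the section $L_n=L\cap n^\perp$ is a bidisc. Its balanced discs through $0$ are the sets $L\cap\mathbb Cv$ with $v\perp n$ real.

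After rotating the bases, $e=\sigma f_1+\kappa e_1$, where $\sigma,\kappa>0$ and $\kappa^2=1+\sigma^2$. Then:

- $\Lambda^{-1}(\mathcal R)$ has equation $\sigma(1+\langle z,z\rangle)=2\kappa z_1$, and $L\cap\mathbb Ce_1$ lies over $\mathcal F_a$.
- If $n_1=0$, then $\Lambda(L_n)$ is a slice.
- If $n_1\neq 0$, then $\Lambda(L_n)=Q_y$ with $y\cdot y=1-(\kappa n_1)^{-2}$. It is regular when $\kappa|n_1|>1$ and exceptional when $\kappa|n_1|=1$.

The next lemma refines the case division in [EKZ].

**Lemma 4.2.** *Every tangent datum in $E$ is tangent to a regular bidisc or has an extremal $\Psi_\omega$ or $\Upsilon_\omega$.*

*Proof.* Take a geodesic tangent to the datum $(a,v)$. If it meets $\mathcal R$, move the intersection point to $0$. By (F2) and the Schwarz lemma, the geodesic has a left inverse of the stated form.

Otherwise the geodesic lifts to $L$. Work in the linear chart at $a$ and scale $v$ to have Lie norm one. By the Schwarz lemma, $\zeta\mapsto\Lambda(\zeta v)$ is also a geodesic, so we may assume that it too misses $\mathcal R$. Up to a unimodular factor,
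$$v=\tfrac12(1+\tau)\xi+\tfrac i2(1-\tau)\eta,$$
with $0\le\tau\le1$ and $\xi,\eta$ real orthonormal. If $\tau=1$, choose $\eta$ with $\eta_1=0$.

Since $\langle v,v\rangle=\tau$, the number $2\kappa v_1/\sigma$ is not a value of $\zeta^{-1}+\tau\zeta$ on $\mathbb D$. It therefore lies in the closed ellipse with semi-axes $1+\tau$ and $1-\tau$. This means that $\xi_1^2+\eta_1^2\le\sigma^2/\kappa^2$, so $n=\xi\times\eta$ satisfies $\kappa|n_1|\ge1$.

Thus $v$ is tangent to a regular or an exceptional bidisc. In the latter case $\lambda$ or $\mu$ is extremal, by the proof of Lemma 4.1. ∎

## 5. Datums in a set with the extension property

In Sections 5, 7, 8 and 9, $V$ denotes a nonempty relatively polynomially convex subset of $E$ with the norm-preserving extension property, and $K$ is the polynomial hull of $\overline V$. The first lemma is from [KM1] and [ALY].

**Lemma 5.1.** *The set $V$ is a connected analytic subset of $E$. If $\delta$ is a datum in $V$ with first point $a$, and $f\in H^\infty(E)$ vanishes at $a$, then $|\delta(f)|\le|\delta|\sup_V|f|$.*

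*Proof.* If $b\in E\setminus V$, choose a polynomial $f$ with $|f(b)|>\sup_V|f|$ and a norm-preserving extension $F$ of $f|V$. Then $f-F$ vanishes on $V$ but not at $b$. So $V$ is analytic. If $V$ were disconnected, extending a nontrivial idempotent would violate the maximum principle. The inequality follows on replacing $f$ by a norm-preserving extension of $f|V$. ∎

### 5.1. Localization

A compact set $X\subseteq K\cap\partial E$ *supports* $\delta$ if $|\delta(f)|\le|\delta|\max_X|f|$ for all polynomials $f$ with $f(a)=0$. Given normalized extremals $\varphi_1,\dots,\varphi_k$ for $\delta$, call a sequence in $V$ *critical* if all the $\varphi_j$ converge along it to the same point of $\mathbb T$.

**Lemma 5.2.** *Let $\delta$ be a datum in $V$.*

1. *If $f\in H^\infty(E)$ vanishes at $a$, and $\limsup|f|\le m$ along every critical sequence, then $|\delta(f)|\le m|\delta|$. In particular, the closure of the set of limit points of critical sequences supports $\delta$.*
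2. *If $X$ supports $\delta$, then the end point of $\delta$ is a non-isolated point of the hull $\widehat X$. Hence it is a non-isolated point of $V\cap Y$ for every algebraic set $Y\supseteq X$.*

*Proof.* (1) If the assertion fails, we may scale $f$ so that $m<1$ and $\delta(f)>|\delta|$. Let $\varphi$ be the mean of the $\varphi_j$. Any sequence in $V$ along which $|\varphi|\to1$ has a critical subsequence. So there is $\epsilon>0$ such that $|f|\le1$ on $V\cap\{|\varphi|>1-\epsilon\}$. For small $t>0$, the function $g=(1-t)\varphi+tf$ satisfies $\sup_V|g|\le1$ and $\delta(g)>|\delta|$. This contradicts Lemma 5.1.

(2) Otherwise the Oka–Weil theorem gives polynomials $p_n$ that tend to $1$ at the end point and to $0$ uniformly on $X$. Choose an affine $\ell$ with $\ell(a)=0$ and $\delta(\ell)=1$. Then $\delta(\ell p_n)\to1$, a contradiction. Finally, $\widehat X\subseteq K\cap Y$ and $K\cap E=V$. ∎

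### 5.2. Flat geodesics, slices and bidiscs

Let $b\mathcal G$ denote the distinguished boundary of a slice $\mathcal G$. Thus $b\mathcal G_0=\pi(\mathbb T^2)$, which consists of real points.

**Lemma 5.3.** *Let $\delta$ be a datum in $V$.*

1. *If $\delta$ lies in a flat geodesic $\mathcal F$, then $\mathcal F\subseteq V$.*
2. *If $\delta$ lies in a slice $\mathcal G$, then $K\cap b\mathcal G$ supports $\delta$. In particular, $V\cap\mathcal G$ contains a curve through the end point.*

*Proof.* (1) Take $\mathcal F=\mathcal F_0$. The extremals $x_3$, $-\bar\omega\Psi_\omega$ and $-\bar\omega\Upsilon_\omega$ agree on $\mathcal F_0$, so they have a common normalization. Use them for $\omega=1$ and $\omega=i$. Since
$$x_3+\bar\omega\Psi_\omega=\frac{\bar\omega x_1-\omega x_2x_3}{1-\omega x_2},$$
we have $x_1\pm x_2x_3\to0$ along critical sequences. So $x_1\to0$, and likewise $x_2\to0$. By Lemma 5.2 the analytic set $V\cap\mathcal F_0$ has a non-isolated point, so it is $\mathcal F_0$.

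(2) Take $\mathcal G=\mathcal G_0$. By (F3), $\Psi_\omega$ and $\Upsilon_\omega$ are both extremal for some $\omega$, with a common normalization. We have
$$\Psi_\omega-\Upsilon_\omega=\frac{(x_1-x_2)(1-\omega\Psi_\omega)}{1-\omega x_1}.$$
Consider a critical sequence along which $\Psi_\omega\to\tau\ne\bar\omega$. Then $x_1-x_2\to0$, so each limit point is $\pi(z,w)$ with $z,w\in\overline{\mathbb D}$. Either $z=w=\bar\omega$, or $\Psi_\omega$ is continuous at this point with value $\tau$. In the latter case the identity
$$2|1-\omega x_2|^2(1-|\Psi_\omega|^2)=|1-\omega z|^2(1-|w|^2)+|1-\omega w|^2(1-|z|^2)$$
shows that $z,w\in\mathbb T$, because $z=\bar\omega$ or $w=\bar\omega$ would give $\tau=\bar\omega$. So the limit point is in $K\cap b\mathcal G_0$.

Now let $f$ be a polynomial with $f(a)=0$. Apply Lemma 5.2(1) to $f\cdot\big((1-\omega\Psi_\omega)/2\big)^r$, which tends to $0$ along the remaining critical sequences, and let $r\downarrow0$. ∎

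**Lemma 5.4.** *Let $Q$ be a regular bidisc and $S=V\cap Q$.*

1. *If a datum in $V$ lies in $Q$ and is balanced there, then its balanced disc lies in $V$.*
2. *$S$ is empty, a point, a complex geodesic, or $Q$. Moreover $T_aS=T_aV\cap T_aQ$ for $a\in S$.*

*Proof.* Use the coordinates $(z_1,z_2)=(\theta_{11},\theta_{22})$ on $Q$. For a datum of $V$ lying in $Q$, one of the $\theta_{jj}$ is extremal. Since $|\theta_{12}|^2\le1-|\theta_{jj}|^2$, the numerator of $\theta_{12}$ tends to $0$ along critical sequences. By Lemma 5.2, the end point is not isolated in $S$.

If the datum is balanced, both $\theta_{jj}$ are extremal. The numerator of the difference of their normalizations then also tends to $0$. This proves (1).

Suppose $S\ne Q$. Then $\dim(T_aV\cap T_aQ)\le1$, since otherwise $S$ contains every balanced disc through $a$. When this dimension is $1$, the point $a$ is not isolated in $S$. So each component of $S$ is a point or a smooth curve, and the tangent spaces are as stated.

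A curve component $C$ with a balanced tangent is a balanced disc. If $C$ has none, then by connectedness one coordinate has strictly larger hyperbolic length than the other on every tangent to $C$. That coordinate is a local isometry from the complete surface $C$ to $\mathbb D$, hence a covering. So $C$ is a graph over it.

It remains to show that $S$ is connected. Suppose it has two components $C$ and $C'$. By the first paragraph, both are curves. By (1), no pair in $C\times C'$ is balanced. We may therefore assume that the hyperbolic distance satisfies
$$d(z_2,z_2')>d(z_1,z_1')\qquad(z\in C,\ z'\in C').$$
Then $z_2(C)$ and $z_2(C')$ are disjoint, so $C$ is not a graph over $z_2$. Hence $C=\{(\zeta,g(\zeta))\}$. With $z'$ fixed, the inequality shows that $g$ is proper and therefore onto. This is a contradiction. ∎

**Lemma 5.5.** *Suppose $V\ne E$.*

1. *Let $a\in V\setminus\mathcal R$. If $T_aV=n^\perp$ in the linear chart at $a$, with $n$ real, then $\Lambda(L_n)\subseteq V$.*
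2. *$V$ is smooth outside $\mathcal R$.*
3. *At most one irreducible component of $V$ meets $\mathcal R$ without being contained in it.*

*Proof.* In the linear chart at $a$, let $\mathcal N$ be the open set of real unit vectors with $\kappa|n_1|>1$. The nonzero real vectors orthogonal to some element of $\mathcal N$ form an open cone that meets every real plane. If $v\in T_aV$ lies in this cone, then $\Lambda(L\cap\mathbb Cv)\subseteq V$ by Lemma 5.4(1).

Suppose $T_aV$ contains the complexification $T$ of a real subspace of dimension at least two. Then $\Lambda^{-1}(V)$ contains an open set of real points of $T\cap L$, and hence all of $T\cap L$. This proves (1) and shows that $\dim T_aV\le2$.

Suppose $\dim T_aV=2$. If $T_aV$ is real, $V$ contains a surface through $a$. If not, the lines $T_aV\cap n^\perp$ with $n\in\mathcal N$ are infinite in number, and by Lemma 5.4 each is tangent to a curve in $V$. In either case $\dim_aV=2$. This proves (2).

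For (3), fix $y_0\in M$ with $y_0\cdot y_0=1$. On a component of the stated kind, $Z\cdot Z/(Z\cdot y_0)^2$ is nonconstant and has a zero. The component therefore meets $Q_{hy_0}$ for all small $h>0$. But $V\cap Q_{hy_0}$ is a connected subset of the manifold $V\setminus\mathcal R$, so it meets only one irreducible component of $V$. ∎

## 6. Anomalous sets with the extension property

**Theorem 6.1.** *The sets in Theorem 1.3(4)–(6) admit norm-preserving extension of matrix-valued functions, and they are not retracts.*

*Proof.* These sets are singular, whereas retracts are manifolds.

Let $f$ on $\mathcal R$ and $g$ on $\mathcal G_0$ be contractive holomorphic $k\times k$ matrix functions that agree on $\mathcal R\cap\mathcal G_0$. We construct a common contractive extension. For a unitary operator $U=\begin{bmatrix}A&B\\C&D\end{bmatrix}$ on $\mathbb C^k\oplus H$ and a strict contraction $\Delta$ on $H$, write
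$$U[\Delta]=A+B\Delta(I-D\Delta)^{-1}C .$$
This is a contraction.

By Agler's theorem [Ag], $f=U_1[x_1P_1+x_2P_2]$, where $U_1$ is unitary on $\mathbb C^k\oplus H_1$ and $P_1,P_2$ are complementary orthogonal projections on $H_1$. By the model theorem of Agler and Young [AY2, Theorem 2.5], with the usual extension of the associated isometry to a unitary,
$$g=U_2[(x_1-x_3T)(I-x_1T)^{-1}],$$
where $U_2$ is unitary on $\mathbb C^k\oplus H_2$ and $T$ is a contraction on $H_2$.

At the point $(z,z,z^2)$ both arguments equal $zI$. So $U_1$ and $U_2$ realize the same function of $z$. Each is the direct sum of its simple part and a unitary on a subspace of the state space. Simple unitary realizations of the same function are unitarily equivalent [Br]. We may therefore write
$$H_j=H_0\oplus H_j',\qquad U_j=U_0\oplus U_j'\qquad(j=1,2).$$

Put $H=H_0\oplus H_1'\oplus H_2'$ and $U=U_0\oplus U_1'\oplus U_2'$. Extend $P_1$ and $T$ by zero to $H$, and set $P_2=I-P_1$. Define
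$$N=x_1P_1+x_2P_2,\qquad N'=x_2P_1+x_1P_2,\qquad\Delta(x)=(N-x_3T)(I-N'T)^{-1}.$$

We claim that $\|\Delta(x)\|<1$ on $E$. Let $s^2=x_1x_2-x_3$. The operator $\begin{bmatrix}N&s\\s&N'\end{bmatrix}$ is a direct sum of copies of the strict contractions $\begin{bmatrix}x_1&s\\s&x_2\end{bmatrix}$ and $\begin{bmatrix}x_2&s\\s&x_1\end{bmatrix}$. Let $r<1$ be its norm. Since $NN'=x_1x_2I$,
$$\Delta=N+s^2T(I-N'T)^{-1}.$$
For $\xi\in H$, put $\eta=s(I-N'T)^{-1}\xi$. The block operator sends $(\xi,T\eta)$ to $(\Delta\xi,\eta)$. Hence
$$\|\Delta\xi\|^2+\|\eta\|^2\le r^2(\|\xi\|^2+\|\eta\|^2),$$
which proves the claim.

Thus $F=U[\Delta]$ is holomorphic and contractive on $E$. On $\mathcal R$ we have $\Delta=N$, which leaves $H_1$ invariant, so $F=f$. On $\mathcal G_0$ we have $\Delta=(x_1-x_3T)(I-x_1T)^{-1}$, which leaves $H_2$ invariant, so $F=g$. This settles (6).

For (5), choose a slice $\mathcal G\supset\mathcal F$. A function on $(\mathcal R\cap\mathcal G)\cup\mathcal F$ extends to $\mathcal G$ with the same norm, by [ALY, Theorem 10.1] and its matrix version in [AKM]. Now apply the construction above. For (4), first extend from $S$ to $\mathcal R$ by a retraction. ∎

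## 7. $V$ and slices

We need three results on polynomial hulls. Write $P(X)$ for the uniform closure of the polynomials on $X$.

**(H1)** Each point of $\widehat X\setminus X$ lies in the hull of $\widehat X\cap\partial B$, for every sufficiently small ball $B$ about it (Rossi; see [St]).

**(H2)** Let $O\subseteq\mathbb C^n$ be open and invariant under conjugation. If $A$ is a conjugation-invariant analytic subset of $O\setminus\mathbb R^n$ of pure dimension one, then $\overline A\cap O$ is analytic [Al].

**(H3)** Let $X$ be polynomially convex and $X_0\subseteq X$ closed, with $X\setminus X_0$ contained in a totally real manifold. Then every continuous function on $X$ that vanishes on $X_0$ belongs to $P(X)$ [OPW].

**Proposition 7.1.** *If a slice $\mathcal G$ is not contained in $V$, then every one-dimensional irreducible component $W$ of $V\cap\mathcal G$ is a complex geodesic of $\mathcal G$.*

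*Proof.* Take $\mathcal G=\mathcal G_0$. We may assume that $W$ is neither flat nor $\mathcal R\cap\mathcal G$.

It follows that $\mathcal R\cap\mathcal G\not\subseteq V$. Otherwise Lemma 5.3(1) would give $\mathcal F_b\subseteq V\cap\mathcal G$ for every $b\in W\setminus\mathcal R$, and $V\cap\mathcal G$ would contain uncountably many curves.

Choose a disc $U\subset W$ of regular points of $V\cap\mathcal G$. By Lemma 5.3(1), no tangent to $U$ is tangent to a flat geodesic. By (F3) and Lemma 3.1, we may assume that $\Psi_{\omega(t)}$ is extremal for the tangent at $t\in U$, with $\omega(t)$ real-analytic.

*Case 1: $\omega$ is constant.* Choose a half-plane chart in which $\mathcal G=\{\mu=\lambda\}$ and the extremal is $\lambda$. Locally $W$ is a graph $u=u(\lambda)$. The hyperbolic length of the tangent under (3.1) is stationary at $\varepsilon=0$, which gives
$$\operatorname{Im}u=\operatorname{Im}\lambda\cdot\operatorname{Re}u' .$$
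Taking Laplacians shows that $u''$ is real. Substituting back shows that $u$ is a real polynomial of degree at most two.

The geodesic tangent to $W$ at a point of $U$ has left inverse $\lambda$, so the same argument applies to it. A real polynomial of degree at most two is determined by its value and derivative at a nonreal point. Hence $W$ is that geodesic.

*Case 2: $\omega$ is not constant.* The values $\overline{\omega(t)}$ fill an arc $I$. We derive a contradiction in two steps.

*Step 1.* Let $X=K\cap b\mathcal G$. We find $z_1\in I$ such that $\widehat X\subseteq b\mathcal G$ near $\pi(z_1,z_1)$.

The set $A=\widehat X\cap\mathcal G$ is closed in $V\cap\mathcal G$. By (H1) it has no isolated points. It is also open in the regular part of $V\cap\mathcal G$. Indeed, otherwise $|1/(t-t_0)|$ would have a strict local maximum on $A$, for some local coordinate $t$ and some $t_0\notin A$, contrary to (H1). So $A$ is a union of one-dimensional components of $V\cap\mathcal G$. By Lemmas 5.2(2) and 5.3(2), it contains $W$.

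Put $X'=\pi^{-1}(X)\subseteq\mathbb T^2$. Since $\pi$ is a proper polynomial map onto the plane of $\mathcal G$, the hull of $X'$ is $\pi^{-1}(\widehat X)$; see [St]. Consider the closed set
$$\Sigma=\{z\in\mathbb T:\{z\}\times\mathbb T\subseteq X'\}.$$
It contains no open arc $J$. If it did, then by symmetry $X'$ would contain the boundary of the graph of every $m\in\operatorname{Aut}\mathbb D$ with $m(\mathbb T\setminus J)\subset J$. These graphs fill an open set, whereas $A$ is a curve.

Choose an interior point $z_0$ of $I$ outside $\Sigma$. For $z\in\mathbb T\setminus\Sigma$, the set $\{z\}\times\overline{\mathbb D}$ is a peak set of the bidisc algebra. It meets $X'$ in a proper closed subset of a circle, which is polynomially convex. Hence $\widehat{X'}$ misses $\{z\}\times\mathbb D$, and by symmetry it misses $\mathbb D\times\{z\}$.

Near $(z_0,z_0)$ we therefore have $\widehat{X'}\subseteq\mathbb D^2\cup\mathbb T^2$. So the union of $\pi^{-1}(A)$ with its reflection in $\mathbb T^2$ is analytic off $\mathbb T^2$ there. By (H2), after a Cayley transform, its closure is analytic near $(z_0,z_0)$. The closure does not contain the diagonal, since $\mathcal R\cap\mathcal G\not\subseteq V$. It therefore misses some $(z_1,z_1)$ with $z_1\in I$ close to $z_0$. This completes Step 1.

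*Step 2.* Put $\xi=\pi(z_1,z_1)$. Let $\delta$ be the tangent at a point of $U$ where $\omega(t)=\bar z_1$. On $\mathcal G$, the extremal $\Psi_{\bar z_1}$ is the projection from the real point $\xi$.

For real points $\eta$ near $\xi$ in the plane of $\mathcal G$, write the projection from $\eta$ as $\varphi_\eta=\ell_\eta/\ell_\eta^*$. Here $\ell_\eta$ is a linear form vanishing at $\eta$ and depending continuously on $\eta$, and $\ell_\eta^*$ is its conjugate form. We choose $\varphi_\xi$ to be a unimodular multiple of $\Psi_{\bar z_1}$. Then $\ell_\xi^*$ vanishes on $\overline{\mathcal G}$ only at $\xi$, and $|\varphi_\eta|=1$ at real points other than $\eta$.

By Step 1 and (H3), there are $\chi,\chi_1\in P(\widehat X)$ with $0\le\chi\le1$ such that
$$\chi=1\text{ on }W,\qquad\chi_1=1\text{ near }\xi,\qquad\chi\chi_1=0.$$
For $\eta$ near $\xi$, the functions $\ell_\eta^*$ and $\chi_1$ have no common zero on $\widehat X$. So $1=g\ell_\eta^*+g_1\chi_1$ for some $g,g_1\in P(\widehat X)$. Consequently
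$$\chi\varphi_\eta=\chi g\ell_\eta\in P(\widehat X).$$
This function is bounded by $1$ on $X$ and equals $\varphi_\eta$ on $W$. Since $X$ supports $\delta$, the hyperbolic length of $\varphi_\eta(\delta)$ is at most $|\delta|$, with equality at $\eta=\xi$.

Represent $\delta$ in homogeneous coordinates by $Z$ and its derivative $Z'$. The length in question is
$$\frac{|\det(\eta,Z,Z')|}{|\det(\eta,Z,Z^*)|}.$$
Normalize $\eta$ to lie in a real affine plane on which the denominator is constant. The length is then the modulus of an affine function of $\eta$. It can have a local maximum only if that function is constant. So $Z\wedge Z'$ is proportional to $Z\wedge Z^*$, and $\delta$ is tangent to a flat geodesic. This is the required contradiction. ∎

## 8. $V$ and a region in the plane

Let $\Omega$ be a plane domain carrying nonconstant bounded holomorphic functions. Its *Ahlfors function* $\varphi_a$ maximizes $|f'(a)|$ among holomorphic $f:\Omega\to\mathbb D$. It vanishes at $a$ and is unique up to a unimodular factor [Fi]. We claim that
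$$|\varphi_a(b)|=|\varphi_b(a)|\qquad(a,b\in\Omega).\tag{8.1}$$
For a smoothly bounded domain, $\varphi_a(b)$ is the quotient of the Szegő and Garabedian kernels, which are Hermitian and antisymmetric respectively [Be]. This gives (8.1) in that case. The general case follows by exhaustion and uniqueness.

**Proposition 8.1.** *If $V$ is a smooth curve, then it is a complex geodesic.*

*Proof.* Suppose it is not. Then $V$ is not simply connected, since a norm-preserving extension of a Riemann map would be a left inverse.

No datum in $V$ lies in a slice or in a regular bidisc. Otherwise $V$ would be contained in that set, by Lemma 5.3 or 5.4, and would be a geodesic by Proposition 7.1 or Lemma 5.4.

In particular, $P_a\cap P_b=0$ for distinct $a,b\in V$. Fix a subspace $M_0\subset M$ of signature $(1,2)$. The map $a\mapsto P_a\cap M_0$ is a continuous injection of $V$ into the disc of positive lines in $M_0$. So $V$ is planar, and by Koebe's theorem it is conformally a plane domain.

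By the extension property and uniqueness, an extremal for a tangent at $a$ restricts on $V$ to $\varphi_a$, modulo $\operatorname{Aut}\mathbb D$. By Lemmas 4.2 and 3.1, on some coordinate disc $U\subset V$ we may take the extremal at $t$ to be $\Psi_{\omega(t)}$, with $\omega$ real-analytic.

*Case 1: $\omega$ is constant.* Write $\Psi=\Psi_\omega$. For $a\in U$ and $b\in V$, (8.1) gives
$$|\varphi_b(a)|=\left|\frac{\Psi(a)-\Psi(b)}{1-\overline{\Psi(b)}\Psi(a)}\right|.$$
Hence $\Psi$ is extremal at every $b\in V$. It is thus a local isometry from $V$, with the complete Carathéodory metric of $E$, to $\mathbb D$. So it is a covering, and $V$ is simply connected. This is a contradiction.

*Case 2: $\omega$ is not constant.* Shrink $U$ so that $d\omega\ne0$. Fix a value $\omega_0$ of $\omega$ and a half-plane chart in which $\Psi_{\omega_0}$ is $\lambda$. Write the extremal at $t$ as $\Psi^{\varepsilon(t)}$, and let $\alpha(t)$ be its value at $t$. By (8.1), for each $b\in V$ the function
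$$t\mapsto\log\left|\frac{\Psi^{\varepsilon(t)}(b)-\alpha(t)}{\Psi^{\varepsilon(t)}(b)-\overline{\alpha(t)}}\right|=\log|\varphi_b(t)|$$
is harmonic where it is finite.

Evaluate its Laplacian at a point of the curve $\{\varepsilon(t)=0\}$. Use the expansion $\Psi^\varepsilon=\lambda-\varepsilon u+\varepsilon^2u\mu+O(\varepsilon^3)$, where $(\lambda,\mu,u)$ are the coordinates of $b$. The result is $\operatorname{Re}(h-h^\#)=0$ on $V$, where
$$h=\frac{2u\mu|\nabla\varepsilon|^2-u\,\nabla^2\varepsilon-\nabla^2\alpha}{\lambda-\alpha}-\frac{\langle u\nabla\varepsilon+\nabla\alpha,\ u\nabla\varepsilon+\nabla\alpha\rangle}{(\lambda-\alpha)^2}$$
and $h^\#$ is obtained from $h$ by conjugating its coefficients.

The meromorphic function $h-h^\#$ is therefore an imaginary constant on $V$. Divide by $|\nabla\varepsilon|^2\big((\lambda-\alpha)^{-1}-(\lambda-\bar\alpha)^{-1}\big)$ to obtain
$$2u\mu=\Big(\frac1{\lambda-\alpha}+\frac1{\lambda-\bar\alpha}\Big)u^2+A(\lambda)u+B(\lambda)\quad\text{on }V,\tag{8.2}$$
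where $A$ and $B$ are rational functions with real coefficients.

On the curve $\{\varepsilon=0\}$ we have $\alpha=\lambda$, which is not constant. Subtract the identities (8.2) for two different values of $\alpha$. This gives a quadratic equation for $u$ over $\mathbb R(\lambda)$ with nonzero leading coefficient. Since $u\not\equiv0$ on $V$, (8.2) also expresses $\mu$ as a real rational function of $\lambda$ and $u$. Thus $V$ lies in an irreducible projective curve $C$, and $\Psi_{\omega_0}$ has degree at most two on $C\cup C^*$.

This holds for infinitely many $\omega_0$. The centres of the projections $\Psi_{\omega_0}$ are disjoint lines on the quadric $Z\cdot Z=0$, which meets $C\cup C^*$ in a finite set. Choosing a centre that misses $C\cup C^*$ gives $\deg(C\cup C^*)\le2$.

If $C=C^*$, then $C$ lies in a real plane, so $V$ lies in a slice. If $C\ne C^*$, then $C$ is a line, and $V$ is simply connected by (F1). Both possibilities have been excluded. ∎

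## 9. Proof of the main theorem

### 9.1. Two-dimensional components

**Proposition 9.1.** *Every two-dimensional irreducible component $V_0$ of $V$ is a slice, a regular bidisc or an exceptional bidisc.*

*Proof.* Assume $V_0\ne\mathcal R$, and put $C=V_0\cap\mathcal R$. This set is empty or a curve.

*Case 1: $C$ is empty.* Fix $a\in V_0$. By Lemma 5.5, $V$ is smooth at $a$. Work in the linear chart there.

Each slice $\Lambda(L_n)$, with $n_1=0$, meets $V_0$ in a curve through $a$. By Proposition 7.1 this curve is a geodesic of the slice. It misses $\mathcal R$, so by (F3) its tangent is spanned by a real vector orthogonal to $n$. That vector is not parallel to $e_1$, since $\mathcal F_a$ meets $\mathcal R$.

Two different slices thus give two independent real vectors in $T_aV$. By Lemma 5.5(1), $V_0=\Lambda(L_{n'})$ for some real $n'$. As $V_0$ misses $\mathcal R$, it is a regular or exceptional bidisc.

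*Case 2: $C$ is nonempty, and $T_aV\supseteq T_a\mathcal F_a$ for every $a\in C$.* By Lemmas 5.3(1) and 5.5(3), $\mathcal F_a\subseteq V_0$ for all $a\in C$. After a motion, $C$ is given near $0$ by $a(\zeta)=(\zeta,g(\zeta),\zeta g(\zeta))$, with $g(0)=0$. Put $c=g'(0)$.

For $0<|p|<1$, the set $V_0$ contains the points
$$[a(\zeta)+p\,a(\zeta)^*]=(\zeta+p\bar c\bar\zeta,\ c\zeta+p\bar\zeta,\ p)+O(|\zeta|^2).$$
Its tangent plane at the smooth point $(0,0,p)$ therefore contains $(0,0,1)$, $(1,c,0)$ and $(\bar c,1,0)$. Hence $|c|=1$, and this is the tangent plane of the slice $\{x_2=cx_1\}$. By Lemma 5.5(1), $V_0$ is that slice.

*Case 3: $T_aV\not\supseteq T_a\mathcal F_a$ for some $a\in C$.* Then $\dim T_aV=2$, so $V$ is smooth at $a$ and $\mathcal R\not\subseteq V$. By Lemma 5.4, all Zariski tangent spaces of $V$ along $C$ have dimension at most two. So $V$ is smooth along $C$.

Move $a$ to $0$. Locally $V$ is a graph
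$$x_3=\psi(x_1,x_2)=\alpha x_1+\beta x_2+\cdots,$$
and $(\alpha,\beta)\ne(0,0)$ by Lemma 5.4. For $t\in\mathbb T$, the slice $\{x_2=tx_1\}$ cuts $V$ in a geodesic, by Proposition 7.1. Rotating (3.2) gives
$$\psi(x_1,tx_1)=cx_1+\frac{t(1+|c|)^2x_1^2}{1-t\bar cx_1},\qquad c=\alpha+\beta t.\tag{9.1}$$

The coefficient of $x_1^2$ is a polynomial in $t$ of degree at most two. So $|\alpha+\beta t|$ is a trigonometric polynomial of degree at most one. Its square also has degree at most one, so it is constant. We conclude that $\alpha\beta=0$ and that
$$\text{the coefficient of }x_1x_2\text{ in }\psi\text{ is }(1+|\alpha|+|\beta|)^2\ge1.\tag{9.2}$$
This argument applies at every point of $C$ at which the flat direction is not tangent to $V$.

After a further motion, $\alpha=0$ and $\beta>0$. By (9.1), $V_0$ lies in the quadric
$$(x_3-\beta x_2)(x_0-\beta x_1)=(1+\beta)^2x_1x_2,$$
and it contains the disc $\{(r,0,0):|r|<1\}\subset\mathcal R$. For $0<r<1$, move $(r,0,0)$ to the origin by the substitution
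$$(x_0,x_1,x_2,x_3)\to(x_0+rx_1,\ rx_0+x_1,\ x_2+rx_3,\ rx_2+x_3),$$
which induces a motion. The quadric becomes
$$x_3=x_2\,\frac{\beta(1+r)+(1+2\beta-r)x_1}{1-(1+2\beta)r-\beta(1+r)x_1}.$$
For $r$ near $1$ this is a graph near the origin, and the coefficient of $x_1x_2$ is
$$\frac{(1+\beta)^2(1-r)^2}{(1-(1+2\beta)r)^2}<1.$$
This contradicts (9.2), so Case 3 does not occur. ∎

### 9.2. Conclusion

*Proof of Theorem 1.3.* The sets in (1)–(3) are retracts, by Section 4 and the definition of a complex geodesic. They therefore admit norm-preserving extension of matrix-valued functions. Theorem 6.1 deals with (4)–(6).

Conversely, let $V$ have the property, and assume that it is neither a point nor $E$. Put $S=V\cap\mathcal R$.

If $V=S$, then $V$ is a geodesic or $\mathcal R$, by Lemma 5.4. If $S$ is empty, then $V$ is a connected manifold, by Lemmas 5.1 and 5.5, and Proposition 8.1 or 9.1 applies.

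In the remaining case, every irreducible component of $V$ meets $\mathcal R$, because $V$ is connected and smooth outside $\mathcal R$. By Lemma 5.5(3),
$$V=S\cup V_1,$$
where $V_1$ is irreducible and not contained in $\mathcal R$. By Lemma 5.4, $S$ is a point, a geodesic or $\mathcal R$.

Suppose $\dim V_1=2$. By Proposition 9.1, $V_1$ is a slice. Since $S$ contains the geodesic $V_1\cap\mathcal R$, either $V=V_1$ or $V=\mathcal R\cup V_1$.

Suppose $\dim V_1=1$, and take $a\in S\cap V_1$. If $S=\{a\}$, then $T_aV\cap T_a\mathcal R=0$ by Lemma 5.4. So $V$ is a smooth curve, and it is a geodesic by Proposition 8.1.

Otherwise $V$ is singular at $a$, and we claim that $T_aV\supseteq T_a\mathcal F_a$. Suppose not, and move $a$ to $0$. Then $T_0V$ is a plane $\{x_3=\alpha x_1+\beta x_2\}$, and $\dim_0V=1$ because $V$ is singular there. For every $t\in\mathbb T$, the vector $(1,t,\alpha+\beta t)\in T_0V$ is tangent to the slice $\{x_2=tx_1\}$. By Lemma 5.3(2), that slice contains a curve of $V$ through $0$. These slices meet pairwise only in $\mathcal F_0$, which is not contained in $V$. Thus $V$ has infinitely many branches at $0$, which is impossible.

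The claim and Lemma 5.3(1) give $\mathcal F_a\subseteq V$. Hence $V_1=\mathcal F_a$, and $V$ has the form (4) or (5). ∎
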